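\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Laguerre polynomials and the Gaudin Bethe Ansatz]
{Laguerre polynomials and a short proof of\\
a theorem of Mukhin and Varchenko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $sl_{r+1}$ Gaudin model with two highest weights, the second
of which is a multiple of the first fundamental weight. Mukhin and
Varchenko proved that for generic weights the Bethe Ansatz equation has
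exactly one orbit of solutions, that its multiplicity is one, and that the
Bethe vector is non-zero. We give a short elementary proof. A
hypergeometric operator gives uniqueness. All the other assertions come
from one limit, in which the equation splits into $r$ systems solved by
zeros of Laguerre polynomials.

The same operator gives their formulas for the solution in terms of
Jacobi-Pi\~neiro polynomials and their counterexample to the Bethe Ansatz
Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Content of the paper}
Stieltjes characterized the zeros of a Jacobi polynomial by equilibrium
conditions, see \cite[\S 6.7]{Sz}. These conditions are the Bethe Ansatz
equation of the $sl_2$ Gaudin model with two points. In \cite{MV3},
Mukhin and Varchenko treated an $sl_{r+1}$ analog, system \eqref{BAE}
below. Their main theorem, \cite[Theorem 6.8]{MV3}, says that for generic
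complex weights this system has a unique orbit of solutions, of
multiplicity one, with non-zero Bethe vector. We prove this directly from
the equation, see Theorem \ref{main}. The proof also shows that the second
weight may be fixed arbitrarily outside an explicit finite set.

The argument in \cite{MV3} uses Schubert calculus and the populations of
\cite{MV1} to attach a unique space of polynomials to integral weights.
This space is constructed recursively and expressed through
Jacobi-Pi\~neiro polynomials. A theorem on zeros of multiple orthogonal
polynomials then produces a solution, equisingularity theorems carry
uniqueness over to complex weights, and the identity of \cite{MV2} between
the norm of a Bethe vector and a Hessian finishes the proof. Later,
\cite{MV4} constructed the space and proved its uniqueness without
Schubert calculus, and \cite{V}, \cite{MTV} gave general non-vanishing
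theorems for Bethe vectors, again based on the norm identity.

We use none of these results. We let $|m_1|\gg\dots\gg|m_r|\gg1$, where
$m_i$ are the coordinates of the first weight, and rescale the $i$-th group
of unknowns by $m_i$. In the limit the groups do not interact, and each of
them solves a classical system of Stieltjes. Existence, multiplicity one
and the non-vanishing of the Bethe vector are all read off from this limit.
The only general theorems needed are the implicit function theorem and
Chevalley's theorem on constructible sets.

Several ingredients are borrowed. The product \eqref{D} and the
cancellation of its poles are standard, see \cite{FFR}, \cite{MV1},
\cite{MV5}. Proposition \ref{rigid} is the adjoint form of
\cite[Lemma 5.1]{MV4}. There it is deduced from the space of polynomials,
while here it is deduced from the equation, for all complex weights.
Weights of widely different sizes are used in
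\cite[Lemmas 6.5 and 6.7]{MV3} to study polynomials which are already
constructed. Deforming solutions out of a decoupled limit is the method of
\cite{RV} and \cite{MV2}, where the marked points collide. For $sl_2$,
Laguerre zeros are familiar from the weak coupling limit, see for example
\cite{EGF}. What we add is the decoupling of the nested equation in Section
\ref{rescale}, and the observation that this, together with the operator,
is enough for the whole theorem.

Uniqueness is proved in Section \ref{op sec} and the rest of the theorem in
Section \ref{lag sec}. Section \ref{JP sec} is not needed for the theorem.
It recovers the recursion, the Wronskian formulas and the counterexample of
\cite{MV3}.

\subsection{The equation and the Bethe vector}
Fix a partition $\bs l$, that is, integers $l_1\ge\dots\ge l_r\ge0$. Let
$\bs m=(m_1,\dots,m_r)\in\C^r$ and $k\in\C$, and put
\[
l_0=k,\qquad l_{r+1}=0 .
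\]
The unknowns are $\bs t=(t^{(i)}_j)$, where $1\le i\le r$ and
$1\le j\le l_i$. The upper index is called the {\it color}. The {\it Bethe
Ansatz equation} is the system
\begin{equation}\label{BAE}
\frac{m_i}{t^{(i)}_j}+\frac{\delta_{i1}k}{t^{(i)}_j-1}
+\sum_p\frac1{t^{(i)}_j-t^{(i-1)}_p}
+\sum_p\frac1{t^{(i)}_j-t^{(i+1)}_p}
-\sum_{p\ne j}\frac2{t^{(i)}_j-t^{(i)}_p}=0 .
\end{equation}
There are no unknowns of colors $0$ and $r+1$, and the second term is
present only for $i=1$. At a solution all denominators must be non-zero.
An {\it orbit} is an orbit under permutations of unknowns of equal color.
A solution has {\it multiplicity one} if the Jacobian matrix of
\eqref{BAE} with respect to $\bs t$ is invertible there.

Let $\al_i$ be the simple roots of $sl_{r+1}$, with $(\al_i,\al_i)=2$, and
let $E_i,F_i$ be the Chevalley generators. Define weights by
$(\La_1,\al_i)=m_i$ and $(\La_2,\al_i)=\delta_{i1}k$. Let
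$L_{\La_1},L_{\La_2}$ be the irreducible modules with these highest weights
and $v_1,v_2$ their highest weight vectors. For an ordered list
$\tau=(\tau_1,\dots,\tau_q)$ of unknowns, of colors $i_1,\dots,i_q$, put
\[
F_\tau(z)=\frac{F_{i_1}\cdots F_{i_q}}
{(\tau_1-\tau_2)\cdots(\tau_{q-1}-\tau_q)(\tau_q-z)},
\qquad F_\emptyset(z)=1 .
\]
The {\it Bethe vector} is the value at a solution of the function
\begin{equation}\label{w}
w(\bs t)=\sum_{\sigma,\tau}F_\sigma(0)v_1\otimes F_\tau(1)v_2 ,
\end{equation}
see \cite{SV}, \cite[\S2.2]{MV2}. The sum is over pairs of ordered lists
which together contain every unknown once.

\subsection{An $sl_3$ example}
For $\bs l=(1,1)$ and generic $\bs m,k$ the solution is
\[
t^{(1)}_1=\frac{m_1+m_2+1}{m_1+m_2+k+1},\qquad
t^{(2)}_1=\frac{m_2}{m_2+1}\,t^{(1)}_1 .
\]
When $m_2$ and $m_1/m_2$ tend to infinity, $m_1(t^{(1)}_1-1)$ tends to
$-k$ and $m_2(t^{(2)}_1-1)$ tends to $-1$. Seen from the second unknown,
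the first has merged with the point $1$, so that $l_1$ plays the role of
$k$. Section \ref{rescale} shows that the same happens for all $\bs l$.

\section{The hypergeometric operator}\label{op sec}
In this section we attach a differential operator to a solution, compute
it, and deduce uniqueness.

\subsection{The operator of a solution}
Let $\theta=x\,d/dx$. For $i=0,\dots,r$ put
\[
a_i=\sum_{p=1}^i(m_p+1),\qquad d_i=l_i-l_{i+1},\qquad b_i=a_i-d_i ,
\]
and consider the hypergeometric operator
\[
\HH=\prod_{i=0}^r(\theta-b_i)\circ x\ -\ \prod_{i=0}^r(\theta-a_i).
\]
Given a solution of \eqref{BAE}, let $y_i=\prod_j(x-t^{(i)}_j)$ for
$i=1,\dots,r$, and let $y_0=(x-1)^k$, $y_{r+1}=1$. Put
\begin{equation}\label{D}
\phi_i=x^{a_i}\frac{y_{i+1}}{y_i},\qquad
u_i=\frac{\theta(\phi_i)}{\phi_i},\qquad
\D=(\theta-u_r)\cdots(\theta-u_1)(\theta-u_0).
\end{equation}
The functions $u_i$ are rational, their poles are simple, $u_i(0)=a_i$ and
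$u_i(\infty)=b_i$.

\begin{prop}\label{rigid}
For every solution, $\D\circ(x-1)=\HH$.
\end{prop}

\begin{proof}
Let $1\le i\le r$. The functions $g=a_{i-1}-xy_{i-1}'/y_{i-1}$ and
$h=a_i+xy_{i+1}'/y_{i+1}$ are regular at the roots of $y_i$, and
\[
(\theta-u_i)(\theta-u_{i-1})=\theta^2-(g+h)\theta+gh-xg'
+\frac{x^2}{y_i}\Big[\Big(\frac{m_i}x+\frac{y_{i-1}'}{y_{i-1}}
+\frac{y_{i+1}'}{y_{i+1}}\Big)y_i'-y_i''\Big].
\]
The roots of $y_i$ are simple, and \eqref{BAE} says that the bracket
vanishes at them. So this product is regular at the roots of $y_i$.

Fix $z\in\C$. No two indices $i\in\{1,\dots,r\}$ with $y_i(z)=0$ are
consecutive, so the corresponding pairs of factors of $\D$ are disjoint.
The remaining factors are regular at $z$, except for $\theta-u_0$ when
$z=1$. But $(\theta-u_0)\circ(x-1)=(x-1)(\theta-u_0)+x$ is regular at $1$.
Hence $\D\circ(x-1)=\sum_nq_n(x)\theta^n$ with polynomials $q_n$.

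Since $u_i(\infty)=b_i$, the $q_n$ have degree at most one, and the part
linear in $x$ is $\prod_i(\theta-b_i)\circ x$. Since $u_i(0)=a_i$, the part
constant in $x$ is $-\prod_i(\theta-a_i)$.
\end{proof}

\subsection{Uniqueness}
We expand functions at infinity as $x^\beta$ times a power series in
$1/x$. For example, $\phi_i=x^{b_i}(1+O(1/x))$. The operator $\theta-u_j$
multiplies the coefficient of $x^\beta$ in such a series by $\beta-b_j$.
Therefore
\begin{equation}\label{ind}
(\theta-u_r)\cdots(\theta-u_i)\ x^\beta(1+O(1/x))=0
\quad\Longrightarrow\quad \beta\in\{b_i,\dots,b_r\}.
\end{equation}

\begin{cor}\label{unique}
If $b_i-b_j\notin\{1,\dots,l_{i+1}\}$ for $0\le i<j\le r$, then
\eqref{BAE} has at most one orbit of solutions.
\end{cor}

\begin{proof}
Suppose that $\bs y\ne\tilde{\bs y}$ come from two solutions, and take the
least $i$ with $y_{i+1}\ne\tilde y_{i+1}$. The two products \eqref{D} are
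equal by Proposition \ref{rigid}. Their $i$ rightmost factors agree and may
be cancelled. Thus $(\theta-u_r)\cdots(\theta-u_i)$ kills both $\phi_i$ and
$\tilde\phi_i$, and so it kills $x^{a_i}(y_{i+1}-\tilde y_{i+1})/y_i$. The
leading exponent of this function is $b_i-n$ with $1\le n\le l_{i+1}$,
contrary to \eqref{ind}.
\end{proof}

\section{Laguerre polynomials and the Bethe Ansatz}\label{lag sec}
In this section we construct a solution for large $\bs m$ and prove the
theorem.

\subsection{The system of Stieltjes}

\begin{lem}\label{lag}
Let $n\in\Z_{\ge0}$ and $\kappa\in\C\setminus\{0,1,\dots,n-1\}$. The system
\begin{equation}\label{St}
G_j(s):=1+\frac\kappa{s_j}-\sum_{p\ne j}\frac2{s_j-s_p}=0
\qquad(j=1,\dots,n)
\end{equation}
has a solution with distinct non-zero coordinates at which its Jacobian
matrix is invertible.
\end{lem}

\begin{proof}
The Laguerre operator $\LL y=xy''-(x+\kappa)y'+ny$ satisfies
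\[
\LL x^p=(n-p)x^p-p(\kappa-p+1)x^{p-1}.
\]
So $\LL$ is invertible on polynomials of degree less than $n$, and it kills
a monic polynomial $y$ of degree $n$ with
$y(0)=\kappa(\kappa-1)\cdots(\kappa-n+1)\ne0$. The roots of $y$ are simple,
because they are regular points of $\LL$. For any distinct non-zero
$s_1,\dots,s_n$ and $y_s=\prod_j(x-s_j)$ we have
\begin{equation}\label{LG}
(\LL y_s)(s_j)=-s_j\,y_s'(s_j)\,G_j(s).
\end{equation}
Hence the roots of $y$ solve \eqref{St}.

Let $\dot s$ lie in the kernel of the Jacobian matrix at this solution, and
let $\dot y$ be the derivative of $y_s$ along $\dot s$. Differentiating
\eqref{LG} and using $\LL y=0$, we get $(\LL\dot y)(s_j)=0$ for all $j$.
Since $\deg\dot y<n$, this gives $\LL\dot y=0$, and so $\dot y=0$. Finally,
$\dot y(s_j)=-y'(s_j)\dot s_j$ gives $\dot s=0$.
\end{proof}

\subsection{Rescaling}\label{rescale}
The component of $w(\bs t)$ in $v_1\otimes L_{\La_2}$ is
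$v_1\otimes\sum_\tau F_\tau(1)v_2$, where $\tau$ runs over the orderings of
all the unknowns. Define $\nu$ by
\[
E_1^{l_1}\cdots E_r^{l_r}\sum_\tau F_\tau(1)v_2=\nu(\bs t,k)\,v_2 .
\]
By the commutation relations, $\nu$ is a polynomial in $k$. It is rational
in $\bs t$, and regular where the coordinates of $\bs t$ are distinct and
different from $1$. If $\nu\ne0$, then $w(\bs t)\ne0$.

On the set of $\bs m$ with non-zero coordinates we use the coordinates
\[
\ep_1=m_2/m_1,\quad\dots,\quad\ep_{r-1}=m_r/m_{r-1},\quad\ep_r=1/m_r .
\]

\begin{prop}\label{exist}
Let $k_0\in\C\setminus\{0,1,\dots,l_1-1\}$. If $k$ is close enough to $k_0$
and all $\ep_i$ are small enough, then \eqref{BAE} has a solution of
multiplicity one whose coordinates are distinct and different from $0$ and
$1$, and at which $\nu\ne0$.
\end{prop}

\begin{proof}
Substitute
\[
t^{(i)}_j=1+s^{(i)}_j/m_i
\]
and divide the equations of color $i$ by $m_i$. Writing $s$ for
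$s^{(i)}_j$, we obtain
\[
\frac1{1+\ep_i\cdots\ep_r\,s}+\frac{\delta_{i1}k}{s}
+\sum_p\frac1{s-\ep_{i-1}s^{(i-1)}_p}
+\sum_p\frac{\ep_i}{\ep_is-s^{(i+1)}_p}
-\sum_{p\ne j}\frac2{s-s^{(i)}_p}=0 .
\]
These equations are holomorphic at $\bs\ep=0$ as long as the $s^{(i)}_j$
are non-zero and distinct within each color. At $\bs\ep=0$ the equations
of color $i$ involve no other color. They form system \eqref{St} with
\[
n=l_i,\qquad\kappa=l_{i-1}.
\]
Lemma \ref{lag} applies for $i=1$ by the choice of $k_0$, and for $i>1$
because $l_{i-1}\ge l_i$. The implicit function theorem now gives a
solution, holomorphic in $(\bs\ep,k)$ near $(0,k_0)$, with invertible
Jacobian matrix. As $(\bs\ep,k)\to(0,k_0)$, all $t^{(i)}_j$ tend to $1$,
and
\begin{equation}\label{scales}
(t^{(i)}_j-1)/(t^{(i')}_{j'}-1)\to0\qquad\text{for } i<i'.
\end{equation}
So the coordinates of $\bs t$ are distinct and different from $0$ and $1$.

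It remains to consider $\nu$. After multiplication by
$\prod_{i,j}(t^{(i)}_j-1)$, the scalar coefficient in $F_\tau(1)$ becomes
\[
\prod_{p=1}^{q-1}\frac{\tau_p-1}{\tau_p-\tau_{p+1}} .
\]
By \eqref{scales}, the $p$-th factor tends to $0$ if $i_p<i_{p+1}$ and to
$1$ if $i_p>i_{p+1}$. If $i_p=i_{p+1}$, it equals $s/(s-s')$, where $s,s'$
are the two rescaled unknowns. Thus only the lists with weakly decreasing
colors survive, and each color contributes a factor of the form
\[
\sum_{\pi\in S_n}\ \prod_{p=1}^{n-1}
\frac{s_{\pi(p)}}{s_{\pi(p)}-s_{\pi(p+1)}}\ =\ 1 .
\]
To check this well-known identity, multiply the sum by the Vandermonde
determinant. The result is a skew-symmetric polynomial of the same degree
as the determinant, so the sum is constant. Letting all $s_{p+1}/s_p\to0$
shows that the constant is $1$.

Hence $\nu\prod_{i,j}(t^{(i)}_j-1)$ tends to the coefficient of $v_2$ in
$E_1^{l_1}\cdots E_r^{l_r}F_r^{l_r}\cdots F_1^{l_1}v_2$ at $k=k_0$. The
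vector $F_{i-1}^{l_{i-1}}\cdots F_1^{l_1}v_2$, which is $v_2$ for $i=1$, is
killed by $E_i$, and $[E_i,F_i]$ acts on it by $l_{i-1}$. Applying the
$sl_2$ relations for $i=r,\dots,1$ in turn, we find that the coefficient is
\[
\prod_{i=1}^r\ l_i!\ \prod_{p=0}^{l_i-1}(l_{i-1}-p)\ \ne\ 0 .\qedhere
\]
\end{proof}

\subsection{Generic weights}
Here {\it generic} means outside a proper algebraic subset.

\begin{theorem}\label{main}
Let $\bs l$ be a partition. For generic $(\bs m,k)\in\C^{r+1}$, the
solutions of \eqref{BAE} form exactly one orbit, they have multiplicity
one, and their Bethe vector is non-zero. The same holds for every fixed
$k\notin\{0,1,\dots,l_1-1\}$ and generic $\bs m\in\C^r$.
\end{theorem}

\begin{proof}
The triples $(\bs m,k,\bs t)$ in which $\bs t$ is a solution with the
properties listed in Proposition \ref{exist} are described by finitely many
polynomial conditions $P=0$, $Q\ne0$. By Chevalley's theorem
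\cite[Theorem 3.16]{H}, the projection of this set to the space of
parameters is a finite union of sets of the same kind. So the projection
either lies in a proper algebraic subset or contains the complement of
one. It contains a ball by Proposition \ref{exist}, so the second case
holds. Corollary \ref{unique} gives uniqueness outside finitely many
hyperplanes. The equation of each hyperplane involves $\bs m$, so the same
argument works with $k$ fixed.
\end{proof}

\section{Jacobi-Pi\~neiro polynomials}\label{JP sec}
In this section we compute the solution from the kernel of $\HH$.

\subsection{Rodrigues formula and recursion}
Let either $j=0$ and $k\in\C$, or $0\le j\le r$ and $k\in\Z_{\ge l_1}$.
Then $d_i\in\Z_{\ge0}$ for $i\ne j$, and we put
\begin{equation}\label{f}
f_j=(x-1)^{k+1}\prod_{i\ne j}\prod_{n=1}^{d_i}(\theta-a_i+n)\,
\Big[x^{a_j}(x-1)^{-d_j-1}\Big].
\end{equation}
Since $\sum_id_i=k$, the function $x^{-a_j}f_j$ is a polynomial of degree
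at most $k-d_j$. Its coefficient in that degree is
\[
c_j=\prod_{i\ne j}\prod_{n=1}^{d_i}(b_j-a_i+n-1).
\]
We have $\prod_{n=1}^d(\theta-a+n)=x^a(d/dx)^dx^{d-a}$. So for $j=0$,
\eqref{f} is the Rodrigues formula, which defines the monic {\it
Jacobi-Pi\~neiro polynomial} as $f_0/c_0$, see \cite{ABV},
\cite[\S4.3]{MV3}. Likewise, $x^{-a_j}f_j/c_j$ is the Jacobi-Pi\~neiro
polynomial in which the parameters $(a_i,d_i)_{i\ne0}$ are replaced by
$(a_i-a_j,d_i)_{i\ne j}$.

Fix $i$, and let the superscript $+$ mean that $d_i$, and hence $k$, is
increased by one, with $\bs m$ and the other $d_p$ unchanged. By
\eqref{f}, the operator
\[
(x-1)^{k+2}(\theta-b_i+1)(x-1)^{-k-1}
=x(x-1)\frac d{dx}-(k+b_i)(x-1)-k-1
\]
sends $f_j$ to $f_j^+$ for $j\ne i$, and $f_i$ to $-(d_i+1)f_i^+$. This is
the recursion of \cite[Theorem 3.3]{MV3}.

\begin{lem}\label{ker}
The operator $\HH$ kills $(x-1)^{-k-1}f_j$.
\end{lem}

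\begin{proof}
If $d_i=0$ for all $i\ne j$, then $\HH$ has the right factor
$(\theta-b_j)\circ x-(\theta-a_j)$, which kills $x^{a_j}(x-1)^{-d_j-1}$.
The relation $x(\theta-b_i+1)=(\theta-b_i)\circ x$ gives
$\HH^+(\theta-b_i+1)=(\theta-b_i+1)\HH$. Now raise the $d_i$, $i\ne j$, one
unit at a time.
\end{proof}

\subsection{Wronskians}
Let $W$ denote the Wronskian, and put $\gamma_j=c_j\prod_{p<j}(b_j-b_p)$.

\begin{prop}\label{wr}
Let $\bs t$ solve \eqref{BAE}. Suppose that $b_i-b_j\notin\Z_{>0}$ for all
$i<j$, or that $\bs t$ has multiplicity one. Then $f_0=c_0\,y_1$. If
moreover $k\in\Z_{\ge l_1}$, then for $i=1,\dots,r+1$,
\begin{equation}\label{W}
W(f_0,\dots,f_{i-1})=\gamma_0\cdots\gamma_{i-1}\
x^{\sum_{p=1}^{i-1}(i-p)m_p}\,(x-1)^{(i-1)k}\ y_i .
\end{equation}
\end{prop}

\begin{proof}
Assume the first hypothesis. Let $\D_j=(\theta-u_{j-1})\cdots(\theta-u_0)$,
$\D_0=1$, and $\psi_j=(x-1)^{-k}f_j=x^{b_j}(c_j+O(1/x))$. By Proposition
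\ref{rigid} and Lemma \ref{ker}, $\D\psi_j=0$. So
$(\theta-u_r)\cdots(\theta-u_j)$ kills $\D_j\psi_j-\gamma_j\phi_j$. All
exponents in this series lie in $b_j-\Z_{>0}$, hence it is zero by
\eqref{ind}. Thus
\[
\D_j\psi_j=\gamma_j\phi_j,\qquad \D_p\psi_j=0\quad(p>j).
\]
For $j=0$ this says that $f_0=c_0y_1$. Since $\D_p$ equals $x^p(d/dx)^p$
plus terms of lower order, we also get
\[
x^{i(i-1)/2}(x-1)^{-ik}\,W(f_0,\dots,f_{i-1})
=\det(\D_p\psi_j)_{p,j=0}^{i-1}=\prod_{j<i}\gamma_j\phi_j ,
\]
which is \eqref{W}.

A solution of multiplicity one deforms continuously with $\bs m$, and the
first hypothesis holds for a dense set of $\bs m$. So the second case
follows from the first.
\end{proof}

For each $k$ the $\gamma_j$ are non-zero polynomials in $\bs m$, so these
formulas compute the solution of Theorem \ref{main}. The coefficients of
the $y_i$ are single-valued algebraic functions of $(\bs m,k)$, hence
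rational. Thus \eqref{W} determines them for non-integer $k$ as well.

As in \cite{MV3}, call the parameters {\it consistent} if $k$ and all $m_i$
are integers, $k\ge l_1$, and $m_i\ge d_i$ for $i=1,\dots,r$. In this case
\[
b_0\le a_0<b_1\le a_1<\dots<b_r\le a_r .
\]
So the first hypothesis of Proposition \ref{wr} holds. Moreover
$\gamma_j\ne0$, because the factors of $c_j$ are positive for $i<j$ and
negative for $i>j$.

\subsection{The counterexample}
For consistent parameters, $L_{\La_1+\La_2-\sum l_i\al_i}$ occurs once in
$L_{\La_1}\otimes L_{\La_2}$ by the Pieri rule. An affine map takes any two
distinct points to $0$ and $1$, so the Bethe Ansatz Conjecture predicts
that \eqref{BAE} has a solution.

\begin{cor}[{\cite[Proposition 6.10]{MV3}}]
For the consistent parameters $\bs l=(2,1)$, $\bs m=(2,3)$, $k=49$, system
\eqref{BAE} has no solution.
\end{cor}

\begin{proof}
For $\bs l=(2,1)$, formula \eqref{f} gives
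\[
f_0=(k+m_1-1)(k+m_1+m_2)(x-1)^2+(k-1)(2k+2m_1+m_2)(x-1)+k(k-1).
\]
At the given parameters this is $12(15x-1)^2$. By Proposition \ref{wr}, a
solution would have $t^{(1)}_1=t^{(1)}_2=1/15$, which is not allowed.
\end{proof}

The discriminant of this $f_0$ is $(1-k)\big((2m_1+m_2)^2+k(4m_1-m_2^2)\big)$,
and the same proof applies to all consistent parameters at which it
vanishes.

\end{document}
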